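\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{Theo}{Theorem}
\newtheorem*{Theo*}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Le}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Kashaev's recurrence in any dimension, positivity and layers of $C^{(1)}_2$ loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Melotti expressed the solution of Kashaev's recurrence in $\Z^3$ as a sum over taut $C^{(1)}_2$ loop configurations. We treat the recurrence in $\Z^d$ for every $d\geq3$, with initial data on an arbitrary rhombus tiling. The solution is always a Laurent polynomial in the vertex variables, of degree at most one in each face variable, with nonnegative integer coefficients. We give an explicit formula for it as a signed sum over $k$ layers of loops, where $k$ is the depth of the target point, and show that $k$ layers are needed. In depth one the signs cancel, and the monomials correspond one-to-one to taut configurations, in any dimension. This is the exact range of such a correspondence: in every greater depth, some tiling produces a coefficient $6$.
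\end{abstract}

\section{Introduction}

The star-triangle move of the Ising model can be encoded, as Kashaev found \cite{Kashaev}, by one equation between eight numbers placed on the vertices of a cube. On positive numbers it leads to \emph{Kashaev's recurrence}
\begin{equation}\label{eq:krec}
g_{123}=\frac{2g_1g_2g_3+g(g_1g_{23}+g_2g_{13}+g_3g_{12})+2XYZ}{g^2}.
\end{equation}
Here $g$ and $g_{123}$ sit at opposite vertices, $g_1,g_2,g_3$ sit at the neighbors of $g$, and the three faces around $g$ carry the \emph{face variables}
\[
X=\sqrt{gg_{23}+g_2g_3},\qquad Y=\sqrt{gg_{13}+g_1g_3},\qquad Z=\sqrt{gg_{12}+g_1g_2}.
\]

When a recurrence of this kind is iterated in $\Z^3$, one obtains Laurent polynomials and asks what they count. The answer is perfect matchings for the octahedron recurrence \cite{Speyer} and groves for the cube recurrence \cite{CS}. Kenyon and Pemantle proved the Laurent property for \eqref{eq:krec} and related it to double dimers \cite{KP1}. Melotti \cite[Theorems 3 and 4]{Melotti} then showed that its monomials are in bijection with the \emph{taut} configurations of the $C^{(1)}_2$ loop model of \cite{WN}. The coefficient of a configuration with $N$ closed loops is $2^N$, and the vertex variables have exponents between $-2$ and $4$.

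The recurrence also makes sense in a box of $\Z^d$. Stepped surfaces become rhombus tilings of a $2d$-gon, and \eqref{eq:krec} is applied each time three rhombi are flipped. Henriques and Speyer developed this setting for the cube recurrence, and stressed the problem of finding combinatorial formulas in higher dimension \cite{HS}. For Kashaev's recurrence, the values are signed principal minors of a symmetric matrix \cite{KP2,Leaf}. They are Laurent polynomials in the vertex and face variables, if face variables are allowed in denominators \cite{KP2}. Explicit formulas are known for the matrix entries on one standard tiling \cite{KP2,STW}. We have not found an extension of Melotti's theorem to $d>3$ in the literature.

\medskip

Our first result holds without restriction on the dimension, the tiling or the target. It is Theorem~\ref{theo:pos} of Section~\ref{sec:pos}.

\begin{Theo*}
Every value of the solution is a Laurent polynomial in the initial vertex variables, of degree at most one in each initial face variable, with nonnegative integer coefficients.
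\end{Theo*}

For explicit formulas we place the target $x$ at a corner of the box, as in \cite{Melotti}. This loses nothing, since any target is a corner of a box of higher dimension (Remark~\ref{rk:corner}). Along the boundary of the tiling, the $\ell^1$ distance to $x$ has an odd number $2k+1$ of local minima. We call $k$ the \emph{depth} of $x$ and say that these minima are \emph{marked}. Put
\begin{equation}\label{eq:D}
D=\prod_{v\text{ on the boundary}}g_v\ \prod_{v\text{ interior}}g_v^2 .
\end{equation}
The following statement summarizes Theorems~\ref{theo:layers}, \ref{theo:taut} and~\ref{theo:sharp}.

\begin{Theo*}
Let $x$ be a corner of depth $k\geq1$, in any dimension.
\begin{enumerate}
\item On every tiling, $D^kg_x/\prod_{v\text{ marked}}g_v$ is a sum over $k$-tuples of oriented $C^{(1)}_2$ loop configurations, with explicit signs that depend only on the boundary. An interior vertex $v$ has exponents between $-2k$ and $k(\deg v-2)$ in $g_x$.
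\item If $k=1$, then on every tiling
\[
g_x=\frac{\prod_{v\text{ marked}}g_v}{D}\sum_{\sigma\text{ taut}}2^{N_\sigma}\prod_f w_f(\sigma),
\]
and distinct taut configurations give distinct monomials.
\item On some tiling the exponent $-2k$ occurs. If $k\geq2$, then on some tiling the coefficient $6$ occurs.
\end{enumerate}
\end{Theo*}

Melotti's theorem is the case $d=3$ of the second point. The third point shows that the number of layers is optimal, and that a one-to-one correspondence with weights $2^{N}$ exists for all tilings exactly when $k\leq1$. One thing is left open. For $k\geq2$ we prove that every monomial has a nonnegative net multiplicity, but we do not have a formula that is free of signs.

\medskip

The proofs use several earlier ideas. The symmetric matrix comes from \cite{KP2}; see \cite{Shevchenko} for related work on the positive Lagrangian Grassmannian. Positivity rests on the theorem of Lee and Schiffler \cite{LS}. Applied to a single cluster, that theorem leaves face variables in denominators, and clearing them with $X^2=gg_{23}+g_2g_3$ could introduce signs. We avoid this by comparing many clusters, in the spirit of \cite{SZ}. The layered formula is related to the dimer and higher dimer expansions of twisted Pl\"ucker coordinates \cite{MS,FLL,Banaian}, but we derive it directly. Splitting a loop model into two free-fermionic models is a form of Melotti's marked loop construction, and the taut condition is a tripartite pairing as in \cite{KW}.

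The remaining sections are arranged in this way:
\begin{itemize}
\item Section~\ref{sec:setup} constructs the solution on an arbitrary tiling from a symmetric matrix.
\item Section~\ref{sec:pos} proves positivity.
\item Section~\ref{sec:layers} proves the layered formula and describes the monomials.
\item Section~\ref{sec:taut} removes the signs in depth one and proves the optimality statements.
\end{itemize}

\section{Rhombus tilings and symmetric matrices}\label{sec:setup}

\subsection{The recurrence on a tiling}

Fix $d\geq3$, positive integers $m_1,\dots,m_d$, and unit vectors $u_1,\dots,u_d$ of the plane with increasing arguments in $(0,\pi)$. Let $\Pi=\prod_\nu\{0,\dots,m_\nu\}$. The map $x\mapsto\sum_\nu x_\nu u_\nu$ projects the box $\prod_\nu[0,m_\nu]$ onto a convex $2d$-gon.

\begin{Def}
A \emph{tiling} $T$ is a union of unit squares of the box that projects homeomorphically onto this polygon. Its squares are called \emph{rhombi}. We write $V$ and $F$ for its sets of vertices and rhombi. A \emph{flip} replaces the three rhombi around an interior vertex of degree $3$ by the other three faces of the cube that they span.
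\end{Def}

We use two facts from \cite[Sections 2 and 3]{HS}.
\begin{itemize}
\item[(T1)] Any two tilings are connected by flips. If both contain a vertex $y$, the intermediate tilings can be chosen to contain $y$.
\item[(T2)] Every point of $\Pi$ lies in a tiling. More generally, if $Q$ is a unit cube of the box of any dimension, every tiling of $Q$ extends to a tiling of the box.
\end{itemize}
Fact (T2) is stated there for cubes of dimension $0$ and $3$, and the same construction works in general. Draw $m_\nu$ lines orthogonal to each $u_\nu$, so that the lines corresponding to $Q$ are concurrent and the arrangement is otherwise generic. Its planar dual consists of rhombi and the projection of $Q$, which can be filled arbitrarily.

\begin{Def}
A \emph{solution} is a positive function $g$ on $\Pi$ that satisfies \eqref{eq:krec} at every flip, $g$ and $g_{123}$ being the values at the removed vertex and at the new vertex. For a unit square $f$ with vertices $v_1,\dots,v_4$ in cyclic order, put
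\[
P_f=g_{v_1}g_{v_3}+g_{v_2}g_{v_4},\qquad X_f=\sqrt{P_f}.
\]
A \emph{monomial} on $T$ is a product $\prod_{v\in V}g_v^{\mu_v}\prod_{f\in\Phi}X_f$, where $\mu\in\Z^V$ and $\Phi\subset F$.
\end{Def}

\begin{Le}\label{le:indep}
Monomials are linearly independent over $\Q$ as functions of $(g_v)_{v\in V}$, even if the $\mu_v$ are allowed to be half-integers. The products $\prod_{f\in\Phi}X_f$ are linearly independent over the field generated by the $\sqrt{g_v}$.
\end{Le}

\begin{proof}
In the variables $\sqrt{g_v}$, the $P_f$ are distinct irreducible polynomials over $\Q$. No nonempty product of distinct $P_f$ is a square, so their square roots generate an extension of degree $2^{|F|}$. Both claims follow.
\end{proof}

\subsection{Sweeps}

Let $n=\sum_\nu m_\nu$, and cut $[n]=\{1,\dots,n\}$ into consecutive groups of sizes $m_1,\dots,m_d$. We identify $x\in\Pi$ with the subset of $[n]$ that contains the first $x_\nu$ elements of each group. Write $Si$ for $S\cup\{i\}$. An edge has the form $(S,Si)$, and its \emph{level} is $|S|+1$. A rhombus has vertices $S,Si,Sij,Sj$ with $i<j$, and is denoted $(S;i,j)$.

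An upward path from $\emptyset$ to $[n]$ is an ordering of $[n]$. The right boundary of the polygon is the ordering $1,\dots,n$, and the left boundary lists the groups in reverse order. Every tiling can be \emph{swept} \cite{Elnitsky}: there are paths $\gamma_0,\dots,\gamma_{|F|}$, going from the right boundary to the left boundary, such that each step crosses one rhombus $(S;i,j)$ and replaces the consecutive entries $i,j$ by $j,i$. A sweep never removes an inversion.

If we continue with such exchanges until we reach $n,\dots,1$, we get a tiling $\hat T$ of the box $\{0,1\}^n$ that contains $T$. We call it a \emph{completion} of $T$. Every flip of $T$ is a flip of $\hat T$.

\subsection{Pl\"ucker coordinates}

Place $[2n]$ on a circle and let $\bar a=a+n \pmod{2n}$. For $\lambda\neq0$, an $n\times n$ matrix $M$, and $A,B\subset[n]$ of equal size $p$, define
\begin{equation}\label{eq:minor}
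[A|B]=(-1)^{\binom p2}\lambda\det M_{B,A}.
\end{equation}
Let $M'_{ba}=(-1)^{b-1}M_{ba}$. By Laplace expansion, $[A|B]$ is $\lambda$ times the maximal minor of $(M'\mid\mathrm{Id})$ with column set $K=A\cup\overline{[n]\setminus B}$. Thus the $[A|B]$ are the Pl\"ucker coordinates $\Delta_K$ of a point in the affine cone over the Grassmannian $\mathrm{Gr}(n,2n)$. Every point with $[\emptyset|\emptyset]\neq0$ arises from a unique pair $(\lambda,M)$. We call $K$ the \emph{label} of $[A|B]$.

For $a,b,c,e$ in cyclic order outside a set $C$ of size $n-2$, we have the Pl\"ucker relation
\[
\Delta_{Cac}\Delta_{Cbe}=\Delta_{Cab}\Delta_{Cce}+\Delta_{Cae}\Delta_{Cbc}.
\]
Applied to $i,j,\bar i,\bar j$, it gives
\begin{equation}\label{eq:face}
[Si|Sj]\,[Sj|Si]=[S|S]\,[Sij|Sij]+[Si|Si]\,[Sj|Sj].
\end{equation}

Two labels $K,K'$ are \emph{weakly separated} if there are no $a,b,c,e$ in cyclic order with $a,c\in K\setminus K'$ and $b,e\in K'\setminus K$. Our one input from the theory of cluster algebras is the following.

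\begin{Theo*}[\cite{Scott,OPS,LS}]
Let $\mathcal C$ be a collection of $n^2+1$ pairwise weakly separated $n$-subsets of $[2n]$. The $\Delta_K$ for $K\in\mathcal C$ are algebraically independent, and every Pl\"ucker coordinate is a Laurent polynomial in them with nonnegative integer coefficients.
\end{Theo*}

Indeed, $\mathcal C$ is a cluster \cite[Theorems 1.6 and 3.3]{OPS} of Scott's skew-symmetric cluster algebra, every Pl\"ucker coordinate is a cluster variable or a frozen variable \cite{Scott}, and \cite{LS} applies. In particular, any positive values of the $\Delta_K$, $K\in\mathcal C$, are taken at a unique point, and all Pl\"ucker coordinates of that point are positive.

\begin{Le}\label{le:ws}
Let $T$ be a tiling of $\{0,1\}^n$. Give each vertex $v$ the label of $[v|v]$. Give each rhombus $(S;i,j)$ the label of $[Si|Sj]$ or that of $[Sj|Si]$, chosen arbitrarily. These $n^2+1$ labels are distinct and pairwise weakly separated.
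\end{Le}

\begin{proof}
There are $\binom n2$ rhombi and $\binom n2+n+1$ vertices, and a label determines its cell. Fix a sweep. Give each vertex a time $\tau$ such that it lies on $\gamma_\tau$, and give the rhombus between $\gamma_{\tau-1}$ and $\gamma_\tau$ the time $\tau-\frac12$.

Take two distinct cells with times $\tau\leq\tau'$, centers $z,z'\in\{0,\frac12,1\}^n$, and labels $K,K'$. Then $\lceil\tau\rceil\leq\lfloor\tau'\rfloor$. Let
\[
A=\{a: z_a\geq\tfrac12\geq z'_a\},\qquad B=\{b: z_b\leq\tfrac12\leq z'_b\}.
\]
Suppose that $a\in A$, $b\in B$ and $a>b$. From $z_a\geq\frac12\geq z_b$ we see that $a$ precedes $b$ in $\gamma_{\lceil\tau\rceil}$. From $z'_b\geq\frac12\geq z'_a$ we see that $b$ precedes $a$ in $\gamma_{\lfloor\tau'\rfloor}$. An inversion has been removed, which is impossible. Hence $A\subset[1,p]$ and $B\subset[p,n]$ for some $p$.

The label $K$ can contain $a\in[n]$ only if $z_a\geq\frac12$, and can omit it only if $z_a\leq\frac12$. For $\bar a$ these inequalities are reversed. Therefore $K\setminus K'\subset A\cup\bar B$ and $K'\setminus K\subset B\cup\bar A$. These two disjoint sets lie in the two closed arcs with endpoints $p$ and $\bar p$, so they cannot alternate.
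\end{proof}

\subsection{Construction of the solution}

The next statement is essentially in \cite{KP2}. We include a proof, since we need the signs of all minors.

\begin{Prop}\label{prop:sol}
Positive values on $V$ extend to a unique solution on $\Pi$. There are $\lambda>0$ and a symmetric matrix $M$, with all $[A|B]$ positive, such that $g_x=[x|x]$ for all $x\in\Pi$, and $X_f=[Si|Sj]$ for every unit square $f=(S;i,j)$. All these $g_x$ and $X_f$ lie in the field generated by the vertex and face variables of $T$.
\end{Prop}

\begin{proof}
Uniqueness follows from (T1) and (T2). For existence, complete $T$ and give arbitrary positive values to the added vertices. By Lemma~\ref{le:ws}, there is a unique pair $(\lambda,M)$ with $[v|v]=g_v$ and $[Si|Sj]=X_f$ on $\hat T$, and all its minors $[A|B]$ are positive. By \eqref{eq:face} we also have $[Sj|Si]=X_f$ on $\hat T$. So the transpose of $M$ satisfies the same conditions, and $M$ is symmetric. Define $g_x=[x|x]$. Then \eqref{eq:face} gives $X_f=[Si|Sj]$ on every square.

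A flip exchanges two vertices $Sj$ and $Sil$ with $i<j<l$. Rename $i,j,l,\bar i,\bar j,\bar l$ as $1,\dots,6$, and omit the elements common to all labels of the cube. Then
\begin{gather*}
g=\Delta_{246},\qquad g_{123}=\Delta_{135},\qquad (g_1,g_2,g_3)=(\Delta_{126},\Delta_{456},\Delta_{234}),\\
(g_{23},g_{13},g_{12})=(\Delta_{345},\Delta_{123},\Delta_{156}),\qquad (X,Y,Z)=(\Delta_{245},\Delta_{124},\Delta_{256}).
\end{gather*}
The face opposite to $X$ carries $X_1=\Delta_{125}$. The Pl\"ucker relation with $C=\{2\}$ reads
\begin{equation}\label{eq:X1}
gX_1=g_1X+YZ.
\end{equation}
Square it and use $X_1^2=g_1g_{123}+g_{12}g_{13}$. This gives
\[
g^2(g_1g_{123}+g_{12}g_{13})=g_1^2(gg_{23}+g_2g_3)+2g_1XYZ+(gg_{13}+g_1g_3)(gg_{12}+g_1g_2),
\]
which simplifies to \eqref{eq:krec}. Cyclic shifts of the six names give the analogues of \eqref{eq:X1} for the other two new faces, and the formulas for the reverse flip. All these formulas are rational, which proves the last claim.
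\end{proof}

\section{Positivity}\label{sec:pos}

\begin{Theo}\label{theo:pos}
Let $T$ be any tiling and $x\in\Pi$. Then $g_x$ is, in a unique way, a linear combination of monomials on $T$, and its coefficients are nonnegative integers. The same holds for the face variable of every unit square of the box and, when $\Pi=\{0,1\}^n$, for every minor $[A|B]$.
\end{Theo}

\begin{proof}
Uniqueness is Lemma~\ref{le:indep}. Suppose first that $\Pi=\{0,1\}^n$. For the moment, let $(\lambda,M)$ be generic, with $M$ not assumed symmetric. Write $g_v=[v|v]$ and, for $f=(S;i,j)\in F$,
\[
X_f^+=[Si|Sj],\qquad X_f^-=[Sj|Si],\qquad\text{so that}\qquad X_f^+X_f^-=P_f .
\]
By Lemma~\ref{le:ws}, each of the $2^{|F|}$ maps $s:F\to\{+,-\}$ gives a cluster $\mathcal C_s=\{g_v\}\cup\{X_f^{s(f)}\}$.

Let $\Delta$ be a Pl\"ucker coordinate. Expand it in the cluster with all signs $+$:
\[
\Delta=\sum_{r\in\Z^F}c_r\prod_f(X_f^+)^{r_f},\qquad c_r\in\N[g_v^{\pm1}].
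\]
Substituting $X_f^+=P_f/X_f^-$ in the negative powers gives
\begin{equation}\label{eq:atomic}
\Delta=\sum_r b_r\prod_{r_f\geq0}(X_f^+)^{r_f}\prod_{r_f<0}(X_f^-)^{-r_f},
\qquad b_r=c_r\prod_{r_f<0}P_f^{\,r_f}.
\end{equation}
We claim that $b_r\in\N[g_v^{\pm1}]$. Fix $r$, and choose $s(f)=-$ exactly when $r_f<0$. In the variables of $\mathcal C_s$, the term of index $r'$ is a rational function of the $g_v$ times $\prod_f(X_f^{s(f)})^{s(f)r'_f}$. These products are distinct for distinct $r'$. Hence $b_r$ is the coefficient of $\prod_f(X_f^{s(f)})^{|r_f|}$ in the expansion of $\Delta$ in $\mathcal C_s$. That expansion is a Laurent polynomial with nonnegative integer coefficients, and the claim follows.

Now evaluate \eqref{eq:atomic} at the point of Proposition~\ref{prop:sol}, where $X_f^+=X_f^-=X_f$. No face variable has a negative exponent. Replacing each $X_f^2$ by $P_f$ preserves nonnegativity and gives the required expansion.

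For a general box, apply this to a completion $\hat T$. By Proposition~\ref{prop:sol}, $g_x$ is a combination of the products $\prod_{f\in\Phi}X_f$, $\Phi\subset F$, with coefficients rational in $(g_v)_{v\in V}$. By Lemma~\ref{le:indep}, the expansion on $\hat T$ therefore involves only variables of $T$. The same argument applies to face variables.
\end{proof}

\section{Layers of loops}\label{sec:layers}

\subsection{The loop model and two six-vertex models}

A \emph{$C^{(1)}_2$ loop configuration} $\sigma$ colors each edge of $T$ red or blue, and joins the four sides of each rhombus by two arcs. Each arc joins two sides of the same color, and two arcs of the same color may not cross. The arcs form closed loops, and paths that end on the boundary. Let $N_\sigma$ be the number of closed loops.

For $f=(S;i,j)$, put
\[
\alpha_f=\sqrt{g_{Si}g_{Sj}},\qquad\beta_f=\sqrt{g_Sg_{Sij}},\qquad\text{so that}\qquad X_f^2=\alpha_f^2+\beta_f^2 .
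\]
The right sides of $f$ are $r_1=(S,Si)$ and $r_2=(Si,Sij)$. Its left sides are $l_1=(S,Sj)$ and $l_2=(Sj,Sij)$. The local weights $w_f(\sigma)$ are those of \cite{Melotti}:
\begin{center}
\begin{tabular}{l|cc}
arcs & same color & different colors\\\hline
$r_1l_1$ and $r_2l_2$ & $\alpha_f^2$ & $\alpha_fX_f$\\
$r_1r_2$ and $l_1l_2$ & $\beta_f^2$ & $\beta_fX_f$\\
$r_1l_2$ and $r_2l_1$ & forbidden & $\alpha_f\beta_f$
\end{tabular}
\end{center}
An \emph{oriented configuration} also carries an orientation of each loop and each path. Its weight is $\prod_fw_f(\sigma)$. We record the \emph{state} of an edge by two bits. A blue edge has state $11$ if it is crossed from right to left, and $00$ otherwise. A red edge has state $10$ if it is crossed from right to left, and $01$ otherwise.

For a set $\eta$ of edges, define a six-vertex weight $\omega_f(\eta)$ according to the sides of $f$ that lie in $\eta$:
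\begin{equation}\label{eq:6v}
\omega_f(\eta)=\begin{cases}
\alpha_f&\text{for no side or all four sides},\\
\beta_f&\text{for $\{r_1,l_2\}$ or $\{r_2,l_1\}$},\\
X_f&\text{for $\{r_1,l_1\}$ or $\{r_2,l_2\}$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{Le}\label{le:two}
Let $\eta,\eta'$ be sets of edges. Consider the oriented configurations whose first bit is $1$ exactly on $\eta$ and whose second bit is $1$ exactly on $\eta'$. Their total weight is $\prod_f\omega_f(\eta)\,\omega_f(\eta')$.
\end{Le}

This is a local check, which is carried out in Appendix~\ref{app:two}.

\subsection{Boundary conditions}

Let $x$ be a corner of $\Pi$. Put $\epsilon_\nu=+$ if $x_\nu=m_\nu$ and $\epsilon_\nu=-$ if $x_\nu=0$.

\begin{Def}
The sequence $(\epsilon_1,\dots,\epsilon_d,-\epsilon_1)$ has an odd number $2k+1$ of sign changes. The integer $k$ is the \emph{depth} of $x$.
\end{Def}

Corners of depth $0$ are vertices of the polygon and lie in every tiling, so we assume $k\geq1$. Replacing $(u_1,\dots,u_d)$ by $(u_2,\dots,u_d,-u_1)$, and $x_1$ by $m_1-x_1$, changes neither the tilings nor the recurrence, up to a rotation of the plane. It turns the signs into $(\epsilon_2,\dots,\epsilon_d,-\epsilon_1)$. After repeating this, we may assume that $\epsilon_1=\epsilon_d=-$. As a subset of $[n]$, the corner is then
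\[
x=[s_1,t_1]\cup\dots\cup[s_k,t_k],\qquad 1<s_1,\quad t_a+1<s_{a+1},\quad t_k<n,
\]
and each interval is a union of groups. The local minima of the distance to $x$ along the boundary are the \emph{marked} vertices: $\emptyset$, the $[1,t_a]$ on the right boundary, and the $[s_a,n]$ on the left boundary. This agrees with the definitions in the introduction.

For $J\subset[1,t_a]$ with $|J|=t_a-s_a+1$, let $\partial_a(J)$ consist of
\begin{itemize}
\item the edges of the right boundary with level in $J\cup[t_a+1,n]$, and
\item the edges of the left boundary with level at most $n-s_a+1$.
\end{itemize}
Let $L_a(J,J')$ be the total weight of the oriented configurations in which, among boundary edges, the first bit is $1$ exactly on $\partial_a(J)$ and the second bit is $1$ exactly on $\partial_a(J')$.

A family $\mathbf J=(J_1,\dots,J_k)$ of such sets is \emph{admissible} if its members are pairwise disjoint. Write $U(\mathbf J)$ for their union. Let $\sgn\mathbf J$ be the sign of the permutation that sorts the concatenation of the increasing lists $J_1,\dots,J_k$. For a set $U$ of positive integers, put
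\[
\varepsilon(U)=(-1)^{\sum_{p\in U}p-\binom{|U|+1}2}.
\]

\subsection{The layered formula}

\begin{Theo}\label{theo:layers}
For every tiling and every corner $x$ of depth $k\geq 1$, with $D$ as in \eqref{eq:D},
\begin{equation}\label{eq:layers}
g_x=\frac{\prod_{v\text{ marked}}g_v}{D^k}\sum_{\mathbf J,\mathbf J'}\varepsilon(U(\mathbf J))\,\sgn\mathbf J\,\sgn\mathbf J'\prod_{a=1}^kL_a(J_a,J'_a).
\end{equation}
The sum is over pairs of admissible families with $U(\mathbf J)=U(\mathbf J')$.
\end{Theo}

\begin{proof}
Take $(\lambda,M)$ from Proposition~\ref{prop:sol}, so that $\lambda=g_\emptyset$. Equip $\R^n$ with the symmetric bilinear form $\langle e_i,e_j\rangle=M_{ij}$. Let $E_S$ be the span of the $e_i$ for $i\in S$, and let $e_S$ be their wedge product in increasing order. The induced form on exterior powers satisfies
\begin{equation}\label{eq:gram}
\langle e_A,e_B\rangle=(-1)^{\binom{|A|}2}[A|B]/g_\emptyset .
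\end{equation}
In particular, the form is nondegenerate on every $E_S$.

\medskip\noindent\textbf{Step 1: a vector on each edge.}
Let $\psi_{(S,Si)}$ be the unique vector of $E_{Si}\cap E_S^\perp$ such that
\begin{equation}\label{eq:psi}
e_S\wedge\psi_{(S,Si)}=\sqrt{g_S/g_{Si}}\;e_{Si}.
\end{equation}
Pairing two such identities and using \eqref{eq:gram}, we get
\begin{equation}\label{eq:pair}
\langle\psi_{(S,Si)},\psi_{(S,Sj)}\rangle=(-1)^{|S|}\frac{[Si|Sj]}{\sqrt{g_{Si}g_{Sj}}},
\end{equation}
also when $i=j$. So the vectors along an upward path are orthogonal, and the one of level $p$ has square norm $(-1)^{p-1}$. By \eqref{eq:psi}, their wedge product along a path from $\emptyset$ to $S$ is $\sqrt{g_\emptyset/g_S}\,e_S$.

\medskip\noindent\textbf{Step 2: crossing a rhombus.}
We claim that, at $f=(S;i,j)$,
\begin{equation}\label{eq:prop}
\alpha_f\psi_{l_1}=X_f\psi_{r_1}+\beta_f\psi_{r_2},\qquad
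\alpha_f\psi_{l_2}=\beta_f\psi_{r_1}+X_f\psi_{r_2}.
\end{equation}
Both $(\psi_{r_1},\psi_{r_2})$ and $(\psi_{l_1},\psi_{l_2})$ are orthogonal bases of the plane $E_{Sij}\cap E_S^\perp$. By \eqref{eq:psi} they have the same wedge product. The coefficient of $\psi_{r_1}$ in $\psi_{l_1}$ is $X_f/\alpha_f$ by \eqref{eq:pair}. Since $i<j$, the same sign is needed to insert $j$ in $S$ and in $Si$. Hence
\[
e_{Si}\wedge\psi_{l_1}=\sqrt{g_S/g_{Sj}}\,e_{Sij},\qquad e_{Si}\wedge\psi_{r_2}=\sqrt{g_{Si}/g_{Sij}}\,e_{Sij},
\]
so the coefficient of $\psi_{r_2}$ in $\psi_{l_1}$ is $\beta_f/\alpha_f$. The second formula is then forced by orthogonality and by the wedge product, because $X_f^2-\beta_f^2=\alpha_f^2$.

Consider a wedge product of some of the vectors along a path of the sweep, in order of level. When we expand it in the previous path with \eqref{eq:prop}, the coefficients are exactly $\omega_f/\alpha_f$, with $\omega_f$ as in \eqref{eq:6v}. No sign appears, since the two levels involved are adjacent.

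\medskip\noindent\textbf{Step 3: one interval.}
Let $\psi_1,\dots,\psi_n$ be the vectors along the right boundary, and let $\psi_J$ denote their increasing wedge products. Fix $a$ and write $s=s_a$, $t=t_a$. Let $Z_a(J)$ be the sum of $\prod_f\omega_f(\eta)$ over the edge sets $\eta$ that meet the boundary in $\partial_a(J)$.

By Step 1, $\sqrt{g_\emptyset/g_{[s,n]}}\,e_{[s,n]}$ is the wedge product of the first $n-s+1$ vectors along the left boundary. By Step 2, its coefficient on $\psi_{J\cup[t+1,n]}$ is $Z_a(J)/\prod_f\alpha_f$.

On the other hand, $e_{[s,n]}=e_{[s,t]}\wedge e_{[t+1,n]}$. The first factor involves only $\psi_1,\dots,\psi_t$. The coefficient of $\psi_{[t+1,n]}$ in the second factor is $\sqrt{g_{[n]}/g_{[1,t]}}$, as one sees by taking its wedge product with $e_{[1,t]}$. Comparing coefficients gives
\[
e_{[s,t]}=\sqrt{\frac{g_{[1,t]}\,g_{[s,n]}}{g_\emptyset\, g_{[n]}\prod_f\alpha_f^2}}\ \sum_JZ_a(J)\,\psi_J .
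\]
An interior vertex is the right corner of exactly one rhombus and the left corner of exactly one. A boundary vertex other than $\emptyset$ and $[n]$ has exactly one of these roles. Hence $g_\emptyset\, g_{[n]}\prod_f\alpha_f^2=D$.

\medskip\noindent\textbf{Step 4: the Gram determinant.}
Since $e_x=e_{[s_1,t_1]}\wedge\dots\wedge e_{[s_k,t_k]}$, Step 3 gives
\[
e_x=\prod_a\sqrt{\frac{g_{[1,t_a]}\,g_{[s_a,n]}}{D}}\ \sum_{\mathbf J}\sgn\mathbf J\prod_aZ_a(J_a)\ \psi_{U(\mathbf J)} .
\]
The $\psi_U$ are orthogonal, and $(-1)^{\binom{|U|}2}\langle\psi_U,\psi_U\rangle=\varepsilon(U)$. By \eqref{eq:gram}, $g_x=(-1)^{\binom{|x|}2}g_\emptyset\langle e_x,e_x\rangle$. Finally, $Z_a(J)Z_a(J')=L_a(J,J')$ by Lemma~\ref{le:two}. This proves \eqref{eq:layers}.
\end{proof}

\begin{Rk}\label{rk:corner}
Every point of $\Pi$ is a corner of $\{0,1\}^n$. Applying Theorem~\ref{theo:layers} to a completion, with arbitrary positive values at the added vertices, therefore gives a formula for every target.
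\end{Rk}

\subsection{The monomials}

A \emph{profile} $\rho$ of depth $k$ assigns to each rhombus $f$ one of the $4k+1$ expressions
\[
\rho_f=\alpha_f^{\,p}\beta_f^{\,q}X_f^{\,e},\qquad p,q\geq0,\quad e\in\{0,1\},\quad p+q+e=2k .
\]
For $k=1$ these are the five loop weights. Expanding \eqref{eq:layers} and reducing with $X_f^2=\alpha_f^2+\beta_f^2$ gives
\[
g_x=\frac{\prod_{v\text{ marked}}g_v}{D^k}\sum_\rho c(\rho)\prod_f\rho_f,
\]
where the integer $c(\rho)$ is an explicit signed count of layered configurations.

\begin{Cor}\label{cor:prof}
Every $c(\rho)$ is nonnegative. The monomials of $g_x$ are in one-to-one correspondence with the profiles such that $c(\rho)\neq0$, and their coefficients are the $c(\rho)$. The exponents of an interior vertex $v$ lie between $-2k$ and $k(\deg v-2)$.
\end{Cor}

\begin{proof}
We recover $\rho$ from the formal product $\prod_f\rho_f$, one rhombus at a time along a sweep. The exponent $e$ at $f=(S;i,j)$ is that of $X_f$. The vertex $Si$ lies on no later rhombus, so once the earlier rhombi are known, the exponent of $g_{Si}$ gives $p$, and then $q$. By Lemma~\ref{le:indep}, the $c(\rho)$ are thus the coefficients of $g_x$, and Theorem~\ref{theo:pos} shows that they are nonnegative. Each of the $\deg v$ rhombi at $v$ contributes an exponent in $[0,k]$ to $g_v$, and $D^{-k}$ contributes $-2k$.
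\end{proof}

\section{Taut configurations and their range}\label{sec:taut}

\subsection{Depth one}

\begin{Def}
Let $x$ have depth one. The three marked vertices cut the boundary into three parts. A configuration is \emph{taut} if all boundary edges are blue and no path has both ends in the same part.
\end{Def}

For $d=3$ these are the taut configurations of \cite{Melotti}, restricted to a hexagon that contains the removed cubes. The prefactor below then accounts for the frozen faces outside the hexagon.

\begin{Theo}\label{theo:taut}
For every dimension, every tiling and every corner $x$ of depth one,
\[
g_x=\frac{\prod_{v\text{ marked}}g_v}{D}\sum_{\sigma\text{ taut}}2^{N_\sigma}\prod_fw_f(\sigma).
\]
The monomials of $g_x$ are in one-to-one correspondence with the taut configurations.
\end{Theo}

\begin{proof}
Write $x=[s,t]$. In \eqref{eq:layers} we have $J=J'$, so every boundary edge is blue. Let $\Gamma_0$ be the part of the right boundary between $\emptyset$ and $[1,t]$. Let $\Gamma_+$ be the part of the left boundary between $\emptyset$ and $[s,n]$, and let $\Gamma_-$ be the third part.

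The boundary conditions say that paths enter through all edges of $\Gamma_-$ and leave through all edges of $\Gamma_+$. The set $J$ lists the levels in $\Gamma_0$ where paths enter. Its size is automatically $t-s+1$, because there are as many entrances as exits. So the sum in \eqref{eq:layers} runs over all oriented configurations with a blue boundary and these orientations on $\Gamma_\pm$, with the sign $\varepsilon(J)$. No path has both ends in $\Gamma_-$, or both in $\Gamma_+$.

If some path has both ends in $\Gamma_0$, reverse the one that has the lowest end. Let its ends have levels $p$ and $p'$. Blue paths do not cross, so the boundary edges between these two ends are paired among themselves, and $p-p'$ is odd. The reversal exchanges $p$ and $p'$ in $J$, and thus changes $\varepsilon(J)$. It is a weight-preserving involution, so all these configurations cancel.

What remains is oriented taut configurations. In a taut configuration each path has an end in $\Gamma_-$ or $\Gamma_+$, and it has exactly one allowed orientation. The closed loops have $2^{N_\sigma}$ orientations. The paths that enter through $\Gamma_0$ are those that end in $\Gamma_+$. By planarity they use the lowest levels, so $J=[1,t-s+1]$ and $\varepsilon(J)=1$. This proves the formula.

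By Corollary~\ref{cor:prof}, a monomial determines the weight of each rhombus. This weight determines the two arcs and whether their colors agree. Starting from the blue boundary, all colors are then determined.
\end{proof}

\subsection{Higher depth}

\begin{Theo}\label{theo:sharp}
Let $x$ be a corner of depth $k\geq1$.
\begin{enumerate}
\item On some tiling, an interior vertex has exponent $-2k$ in a monomial of $g_x$.
\item If $k\geq2$, then on some tiling $g_x$ has a coefficient equal to $6$.
\end{enumerate}
\end{Theo}

A formula with $k'$ layers, normalized by $g_v^{-2k'}$ at interior vertices, only produces exponents at least $-2k'$. So the first point shows that Theorem~\ref{theo:layers} uses the least possible number of layers. The second point, with Theorem~\ref{theo:taut}, shows that the coefficients of $g_x$ are powers of $2$ on all tilings if and only if $k\leq1$. This holds for all corners if and only if $d\leq4$.

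\begin{proof}
The sequence $\epsilon_1,\dots,\epsilon_d$ has $2k+1$ runs of equal signs. Choose one direction in each run for the first point, and one in each of the first five runs for the second. These directions span a unit cube at $x$. By (T2) and the uniqueness of expansions, it suffices to work in this cube. We may therefore assume that
\[
\Pi=\{0,1\}^n,\qquad n=2k+1,\qquad x=\{2,4,\dots,2k\},
\]
with $k=2$ for the second point. Let $y=[n]\setminus x$ be the opposite corner.

\medskip\noindent\textbf{Step 1: a determinant.}
The label of $y$ is the set of odd elements of $[2n]$, and that of $x$ is the set of even elements. Number the neighbors of $y$ so that the label of the $p$-th one is obtained by replacing $2p-1$ with $\overline{2p-1}$. Call its value $a_p$. Let $X_{pp}=a_p$, and for $p\neq q$ let $X_{pq}$ be the face variable of the square that contains $y$ and its neighbors $p$ and $q$. In both cases, $X_{pq}$ is the Pl\"ucker coordinate obtained from the label of $y$ by replacing $2p-1$ with $\overline{2q-1}$. We claim that
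\begin{equation}\label{eq:H}
g_y^{2k}g_x=|\det H|,\qquad H_{pq}=\begin{cases}X_{pq}&\text{if }|p-q|\leq k,\\-X_{pq}&\text{otherwise.}\end{cases}
\end{equation}
Represent the point of the Grassmannian by a matrix whose odd columns form the identity. The entry in row $p$ and column $\overline{2q-1}$ is $(-1)^hX_{pq}/g_y$, where $h$ counts the odd columns strictly between $2p-1$ and $\overline{2q-1}$. Since $n-1$ is even, the parity of $h$ can be computed on either arc of the circle. Going forward from $2p-1$, we count $q-p+k$ such columns if $|p-q|\leq k$, and $q-p+k\pm n$ otherwise. The factor $(-1)^{q-p+k}$ only changes the signs of rows and columns. The determinant of the even columns is $g_x/g_y$, and \eqref{eq:H} follows.

\medskip\noindent\textbf{Step 2: the exponent $-2k$.}
Take any tiling that contains $y$. Fix its other initial values and let $g_y\to0$. By (T1) and (T2), each square at $y$ can be reached by flips that never remove $y$. In such a flip the denominator of \eqref{eq:krec} is not $g_y^2$, and each rhombus has at most one vanishing vertex. By induction, all vertex values met along the way, other than $g_y$, have finite positive limits. Consequently $X_{pq}/\sqrt{a_pa_q}\to1$.

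Consider the matrix of signs in \eqref{eq:H}. The differences of its consecutive rows are $\pm2$ times the basis vectors of all indices other than $k+1$, and its first row has a $1$ in column $k+1$. Its determinant is thus $\pm4^k$. So $g_y^{2k}g_x$ has a positive limit, and some monomial has exponent at most $-2k$ in $g_y$. Corollary~\ref{cor:prof} gives equality.

\medskip\noindent\textbf{Step 3: the coefficient $6$.}
Let $n=5$, with indices modulo $5$. Take the tiling whose interior vertices are $y=135$ and its neighbors $35$, $15$, $13$, $1235$, $1345$, which carry $a_1,\dots,a_5$. It has five inner rhombi, with values $(g_y,a_p,b_p,a_{p+1})$ in cyclic order, and five outer rhombi, with values $(a_p,b_{p-1},c_p,b_p)$. The outer face variables are $O_p=\sqrt{a_pc_p+b_{p-1}b_p}$. Applying \eqref{eq:X1} to the flip at $a_p$ gives
\[
a_pX_{p-1,p+1}=X_{p-1,p}X_{p,p+1}+g_yO_p .
\]
By \eqref{eq:H}, no $b_p$ or $c_p$ has a negative exponent in $g_x$. We may therefore set $b_1=b_3=b_5=0$ and all $c_p=0$.

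This deletes the monomials that contain one of these variables or an $O_p$. It turns $X_{12},X_{34},X_{51}$ into $\sqrt{a_1a_2},\sqrt{a_3a_4},\sqrt{a_5a_1}$. The surviving monomials remain linearly independent, because the exponents of $a_2,a_3,a_5$ modulo $1$ record which of these three were present. Put $\xi=X_{23}/\sqrt{a_2a_3}$ and $\zeta=X_{45}/\sqrt{a_4a_5}$. The matrix $(H_{pq}/\sqrt{a_pa_q})$ becomes
\[
\begin{pmatrix}
1&1&\xi&-\zeta&-1\\
1&1&\xi&\xi&-1\\
\xi&\xi&1&1&\zeta\\
-\zeta&\xi&1&1&\zeta\\
-1&-1&\zeta&\zeta&1
\end{pmatrix}.
\]
The row combinations $R_2-R_1$, $R_3-R_4$ and $R_5+R_2$ equal $\xi+\zeta$ times $e_4$, $e_1$ and $e_3+e_4$. The minor in rows $2,3$ and columns $2,5$ is $\xi+\zeta$. Hence $g_x$ specializes to
\[
\frac{a_1a_2a_3a_4a_5}{g_y^4}\Bigl(\xi^4+\zeta^4+6\xi^2\zeta^2+4\xi\zeta(\xi^2+\zeta^2)\Bigr),
\qquad\xi^2=1+\frac{g_yb_2}{a_2a_3},\quad\zeta^2=1+\frac{g_yb_4}{a_4a_5}.
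\]
The monomial $a_1b_2b_4/g_y^2$ arises only from $6\xi^2\zeta^2$. Its coefficient in $g_x$ is $6$.
\end{proof}

\appendix

\section{Verification of Lemma~\ref{le:two}}\label{app:two}

Once the states of all edges are fixed, the arcs are chosen independently in each rhombus, so it suffices to treat one rhombus. Let $p_1,p_2,q_1,q_2\in\{0,1\}^2$ be the states of $r_1,r_2,l_1,l_2$. An arc between a right side and a left side requires equal states. An arc between the two right sides, or the two left sides, requires complementary states. Both the loop weight and $\omega_f(\eta)\omega_f(\eta')$ vanish unless $p_1+p_2=q_1+q_2$ in $\Z^2$. There are three cases left.
\begin{itemize}
\item $p_1=p_2$. All four states agree, and the only choice of arcs is $r_1l_1$, $r_2l_2$. Both weights are $\alpha_f^2$.
\item $p_1$ and $p_2$ differ in one bit, so their colors differ. If $q_1=p_1$, the arcs are $r_1l_1$, $r_2l_2$, and both weights are $\alpha_fX_f$. If $q_1=p_2$, the arcs cross, and both weights are $\alpha_f\beta_f$.
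\item $p_1$ and $p_2$ are complementary, and then so are $q_1$ and $q_2$. If $q_1=p_1$, both noncrossing choices of arcs are possible, and their total weight $\alpha_f^2+\beta_f^2$ equals the product $X_f\cdot X_f$. Otherwise the arcs are $r_1r_2$, $l_1l_2$. Both weights are then $\beta_f^2$ if $q_1=p_2$, and $\beta_fX_f$ if $q_1$ and $p_1$ differ in one bit.
\end{itemize}

\end{document}
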